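\documentclass[a4paper,10pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\mm}{\mathrm{mm}}
\newcommand{\rand}{\mathrm{rand}}
\newcommand{\gap}{\operatorname{gap}}

\title{Quantization beyond the empirical measure:\\ a Stein phenomenon in the Wasserstein metric}
\author{Claude}
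\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the empirical measure is the best approximation that can be built from $N$ samples of an unknown probability measure on the $d$-dimensional unit cube. For the $L^1$-Wasserstein metric we prove that it is asymptotically minimax, including the constant, if and only if $d\le2$. For the $L^p$-Wasserstein metric with $2p<d$ we establish a \emph{minimax high resolution formula}, whose constant is strictly smaller than that of the empirical measure. In the same range, we compute from the sample, in $O(N\log N)$ operations, an $N$-point quantizer that attains Zador's optimal constant for every measure.
\end{abstract}

\section{Introduction}\label{sec1}

A measure $\mu$ that has to be discretized is often available only through simulation. Dereich, Scheutzow and Schottstedt \cite{DSS13} proposed to use the empirical measure $\hat\mu_N$ of $N$ independent samples as a quantizer. They showed that for $2p<d$ its $L^p$-Wasserstein error has the optimal order $N^{-1/d}$, so that only a constant factor is lost against the best $N$-point approximation.

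The error of $\hat\mu_N$ has since been studied in detail. See \cite{FG15,Boe25} for rates, \cite{BB13,GT21,HW26} for the asymptotic constants when $d\ge3$, and \cite{AGGT26} for the constant in the planar theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}. Here we ask whether one can do better with the same sample.

For the uniform distance between distribution functions the answer is classical: the empirical measure is asymptotically minimax, with the exact constant, in every dimension \cite{DKW56,KW59}. For Wasserstein distances, the results that we know of concern the order of the error. The order $N^{-1/d}$ is minimax \cite{SP18,CNR24}, and it improves when the density is smooth \cite{NB22}. Rates for quantizers learned from samples are given in \cite{CR12}.

We show that, at the level of constants, the answer depends on the dimension. In the $L^1$-Wasserstein metric the empirical measure cannot be improved if $d\le2$. If $d\ge3$, its worst case error can be reduced by a constant factor, and its error at every fixed absolutely continuous measure by an unbounded factor. No smoothness is assumed. The threshold is the one in Stein's theorem on the normal mean \cite{Ste56}, although the mechanism is different.

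The rest of this section contains the notation and the statements. Section~\ref{sec_limit} shows that the minimax constant exists. Section~\ref{sec_least} analyses least favourable measures, and Section~\ref{sec_strict} uses this analysis to prove that the empirical measure is not minimax. Section~\ref{sec_low} treats dimensions one and two, and Section~\ref{sec_alg} constructs the optimal quantizer.

\subsection{Notation}

Let $I=[0,1)^d$. We write $|x|$ for the Euclidean norm, $|A|$ for the volume of a set and $\|\sigma\|$ for the total variation norm. The open ball with centre $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. The uniform distribution on a cube $F$ is $\cU_F$, and $\cU=\cU_I$. We put $\mu_F=\mu|_F/\mu(F)$, and $\mu_F=\cU_F$ if $\mu(F)=0$.

For $p\ge1$ and finite measures $\mu,\nu$ of equal mass, let
\[
W(\mu,\nu)=\inf_\xi\int|x-y|^p\,\xi(\dd x,\dd y),
\]
where $\xi$ runs through the \emph{transports} from $\mu$ to $\nu$, that is, the measures with these marginals. Thus $W^{1/p}$ is the $p$th Wasserstein metric. The function $W$ is jointly convex and positively homogeneous.

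\begin{Definition}
An \emph{estimator} is a Borel map $T$ from $I^N$ to the probability measures on $\bar I$. Its error at a probability measure $\mu$ on $I$ is
\[
V_{N,p}(T,\mu)=\E\bigl[W(\mu,T(X_1,\dots,X_N))\bigr]^{1/p},
\]
where $X_1,\dots,X_N$ are independent with law $\mu$. For $T=\hat\mu_N=\frac1N\sum_j\delta_{X_j}$ we write $V^\rand_{N,p}(\mu)$. The \emph{worst case error} of the empirical measure and the \emph{minimax error} are
\[
V^\emp_{N,p}=\sup_\mu V^\rand_{N,p}(\mu),\qquad V^\mm_{N,p}=\inf_T\sup_\mu V_{N,p}(T,\mu).
\]
\end{Definition}

Nothing changes if estimators may put mass outside $\bar I$, since the projection onto $\bar I$ does not increase the error.

\subsection{Main results}

The first theorem is the minimax high resolution formula.

\begin{Theorem}\label{thm_mm}
Let $1\le p<d/2$. The limits
\[
\kappa^\emp_p=\lim_{N\to\infty}N^{1/d}\,V^\emp_{N,p}\qquad\text{and}\qquad\kappa^\mm_p=\lim_{N\to\infty}N^{1/d}\,V^\mm_{N,p}
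\]
exist, and $0<\kappa^\mm_p<\kappa^\emp_p<\infty$.
\end{Theorem}

In low dimensions the opposite holds.

\begin{Theorem}\label{thm_low}
Let $p=1$ and $d\le2$.
\begin{itemize}
\item[(i)] One has $V^\mm_{N,1}/V^\emp_{N,1}\to1$.
\item[(ii)] For every sequence of estimators $(T_N)$, the absolutely continuous probability measures $\mu$ with
\[
\limsup_{N\to\infty}V_{N,1}(T_N,\mu)/V^\rand_{N,1}(\mu)<1
\]
form a meagre subset of all absolutely continuous probability measures on $I$, for the total variation norm.
\end{itemize}
\end{Theorem}

\begin{Corollary}
The empirical measure is asymptotically minimax in the $L^1$-Wasserstein metric if and only if $d\le2$.
\end{Corollary}

Let $f$ be the density of the absolutely continuous part of $\mu$. By Zador's theorem \cite[Theorem 6.2]{GL00}, the Wasserstein distance $V^{\mathrm{opt}}_{N,p}(\mu)$ from $\mu$ to the best $N$-point measure satisfies
\begin{equation}\label{zador}
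\lim_{N\to\infty}N^{1/d}\,V^{\mathrm{opt}}_{N,p}(\mu)=c_{p,d}\Bigl(\int f^{\frac d{d+p}}\,\dd x\Bigr)^{\frac1p+\frac1d}.
\end{equation}
This value can be reached without knowing $\mu$.

\begin{Theorem}\label{thm_alg}
Let $1\le p<d/2$.
\begin{itemize}
\item[(i)] For every $\eps>0$ and every sequence of estimators $(T_N)$ there are estimators $(S_N)$ such that, for all $\mu$,
\[
V_{N,p}(S_N,\mu)\le V_{N,p}(T_N,\mu)+\eps N^{-1/d}\quad\text{for all }N,
\qquad\lim_{N\to\infty}N^{1/d}\,V_{N,p}(S_N,\mu)=0.
\]
\item[(ii)] There are estimators $Q_N$, supported on at most $N$ points and computable in $O(N\log N)$ operations, such that $N^{1/d}\,V_{N,p}(Q_N,\mu)$ converges to the right hand side of \eqref{zador} for every $\mu$.
\end{itemize}
\end{Theorem}

\begin{Remark}
\begin{itemize}
\item Theorem~\ref{thm_alg}(ii) removes the constant factor lost in \cite{DSS13}, for compactly supported measures and with the same $N$ samples. Superefficiency at every parameter, as in part (i), is known for smoothness classes in function estimation \cite{BLZ97}.
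\item The proof of $\kappa^\mm_p<\kappa^\emp_p$ uses compactness and gives no numerical value for the gap. We do not identify the two constants, and we do not treat $p>1$ with $d\le2p$.
\item The difficult case of Theorem~\ref{thm_mm} is $p=1$. For $p>1$, splitting a sample point into two nearby halves costs nothing to first order. For $p=1$ it does cost something if the point sits on a heavy atom of $\mu$. We therefore have to show that least favourable measures do not have such atoms where it matters.
\end{itemize}
\end{Remark}

\subsection{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line. Let $\cP_l$ be the partition of $I$ into dyadic cubes of side $2^{-l}$. The density of $\sum_{F\in\cP_l}\mu(F)\cU_F$ is denoted by $f_l$, and the number of sample points in $F$ by $n_F$. For probability measures on $I$ one has
\begin{equation}\label{dyadic}
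W(\mu,\nu)\le C\sum_{l\ge1}2^{-pl}\sum_{F\in\cP_l}|\mu(F)-\nu(F)|.
\end{equation}
This is the form given in \cite{FG15} to Lemma~2 of \cite{DSS13}.

\begin{Lemma}\label{le_basic}
Let $p<d/2$ and $\beta=\frac1{2p}-\frac1d$.
\begin{itemize}
\item[(i)] One has $cN^{-1/d}\le V^\mm_{N,p}\le V^\emp_{N,p}\le CN^{-1/d}$.
\item[(ii)] Divide $I$ into $k^d$ congruent cubes $F$, and put $m=N/k^d$ and $\nu=\sum_F\hat\mu_N(F)\mu_F$. Then
\[
N^{1/d}\,\E[W(\mu,\nu)]^{1/p}\le Cm^{-\beta}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
The upper bound in (i) is \cite[Proposition 1]{DSS13}. The lower bound follows from the case $p=1$, for which see \cite{SP18} or \cite[Section 2.6]{CNR24}.

For (ii), choose $l$ with $k\le2^l<2k$ and apply \eqref{dyadic} in the cube $[0,2^l/k)^d$. At a level $i\le l$ the inner sum has mean at most $2^{di/2}N^{-1/2}$. At every finer level it equals the sum at level $l$. Hence $\E[W(\mu,\nu)]\le Ck^{d/2-p}N^{-1/2}$.
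\end{proof}

We also use two standard identities. The \emph{Mecke formula} \cite{LP17} states that a Poisson process $\Pi$ with intensity measure $M$ satisfies
\[
\E\int h(x,\Pi)\,\Pi(\dd x)=\int\E[h(x,\Pi+\delta_x)]\,M(\dd x).
\]
The \emph{mass transport principle} states that $\E[\eta(I\times\R^d)]=\E[\eta(\R^d\times I)]$ for every random measure $\eta$ on $\R^d\times\R^d$ whose law is invariant under diagonal shifts.

\section{Existence of the limits}\label{sec_limit}

Let $p<d/2$ and $\alpha=1-p/d$. Let $V_N$ denote either $V^\emp_{N,p}$ or $V^\mm_{N,p}$, and put $a_N=N^{p/d}V_N^p$, $a_0=0$ and $S=\limsup a_N\in(0,\infty)$. In both cases $V_N$ is nonincreasing. Indeed, an estimator may ignore a sample point, and $\hat\mu_{N+1}$ is the average of the empirical measures of its subsamples of size $N$.

Divide $I$ into $k^d$ cubes as in Lemma~\ref{le_basic}. Given the counts, the points in $F$ form a sample of size $n_F$ from $\mu_F$. Let $T_F$ be their empirical measure in the first case, and a rescaled, almost minimax estimator in the second. Put $T=\sum_F\frac{n_F}NT_F$. Let $Y=n_F/m$ for a uniformly chosen cube $F$, so that $\E[Y]=1$. Convexity, scaling and Lemma~\ref{le_basic}(ii) give
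\begin{equation}\label{block}
N^{1/d}\,V_{N,p}(T,\mu)\le\E[Y^\alpha a_{mY}]^{1/p}+Cm^{-\beta}.
\end{equation}
As $m\to\infty$, we have $\E[Y^\alpha a_{mY}]\le S\,\E[Y^\alpha]+o(1)$ uniformly in $\mu$. By strict concavity of $y^\alpha$,
\begin{equation}\label{concave}
Y\ge0,\quad\E[Y]=1,\quad\E[Y^\alpha]\to1\qquad\Longrightarrow\qquad\E|Y-1|\to0.
\end{equation}

\begin{proof}[Proof of the existence of the limits in Theorem~\ref{thm_mm}]
Let $n_j\to\infty$ and $\eps>0$. Choose $N_j$ with $a_{N_j}\to S$ and $N_j/n_j\to\infty$, and then $k_j$ with $m_j/n_j\to1+\eps$. Apply \eqref{block} to a measure that is almost worst for $T$. This gives
\[
S\le\liminf_j\E[Y_j^\alpha a_{m_jY_j}].
\]
Hence $\E[Y_j^\alpha]\to1$, and $\IP(m_jY_j<n_j)\to0$ by \eqref{concave}. On the event $\{m_jY_j<n_j\}$ the integrand is bounded. On its complement, monotonicity of $V_N$ yields $Y_j^\alpha a_{m_jY_j}\le Y_j(m_j/n_j)^{p/d}a_{n_j}$. Therefore $S\le(1+\eps)^{p/d}\liminf_ja_{n_j}$, and $a_N\to S$.
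\end{proof}

\section{Asymptotic analysis of least favourable measures}\label{sec_least}

In this section and the next, let $p<d/2$ and suppose, for a contradiction, that $\kappa^\mm_p=\kappa^\emp_p=:\kappa$. We pass to a stationary limit, in the manner of \cite{AS04,HS13}.

\subsection{The stationary limit}

Restricting $\mu$ to a grid of mesh $1/N$ changes $V^\mm_{N,p}$ by $O(1/N)$, since the sample can be rounded. In the restricted problem the parameter set is compact, and $V_{N,p}(T,\mu)^p$ is continuous in $\mu$ and convex in $T$. The minimax theorem \cite{Fan53} thus provides, for each $N$, a \emph{random} measure $\mu$ for which every estimator has mean cost $\E[W(\mu,T)]\ge(\kappa^p-o(1))N^{-p/d}$.

Put $L=N^{1/d}$. Let $M_N$ and $\Pi_N$ be the images of $N\mu$ and $N\hat\mu_N$ under dilation by $L$. Let $\xi_N$ be an optimal transport from $\Pi_N$ to $M_N$, chosen as a measurable function of the two. Then
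\begin{equation}\label{bayes}
\E[W(\Pi_N,M_N)]=\kappa^pN+o(N)\qquad\text{and}\qquad\E[W(\Pi_N^*,M_N)]\ge\kappa^pN-o(N)
\end{equation}
for every measure $\Pi_N^*$ of mass $N$ that is a function of $\Pi_N$.

Inequality \eqref{block} for the empirical measure remains true for random $\mu$. For $k=2^l$, Jensen's inequality gives $\E[Y^\alpha]\le\E\int f_l^\alpha$. So \eqref{concave} shows that
\begin{equation}\label{flat}
\E\int|f_l-1|\,\dd x\to0\qquad\text{whenever }N2^{-dl}\to\infty.
\end{equation}
Let $U$ be uniform on $LI$ and independent of everything else. A ball $B(U,r)$ with $r\le L$ contains a dyadic subcube of $LI$ which contains $U$ and has side comparable to $r$. By \eqref{flat} and Doob's maximal inequality for $(f_l)$, there is $a=a(d)>0$ with
\begin{equation}\label{novoid}
\lim_{R\to\infty}\limsup_{N\to\infty}\IP\bigl(M_N(B(U,r))<ar^d\text{ for some }r\in[R,L]\bigr)=0.
\end{equation}

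\begin{Lemma}\label{le_limit}
Along a subsequence, $(M_N,\Pi_N,\xi_N)$ shifted by $-U$ converges in law, for the vague topology, to a stationary triple $(M,\Pi,\xi)$ with the following properties.
\begin{itemize}
\item[(i)] Given $M$, the measure $\Pi$ is a Poisson process with intensity measure $M$.
\item[(ii)] The marginals of $\xi$ are $\Pi$ and $M$, and $\E\int_{I\times\R^d}|x-y|^p\,\dd\xi<\infty$.
\item[(iii)] Both $M(B_r)/|B_r|$ and $\Pi(B_r)/|B_r|$ tend to $1$ almost surely and in $L^1$.
\end{itemize}
\end{Lemma}

\begin{proof}
After the shift, the mean measures of $M_N$ and $\Pi_N$ are at most Lebesgue measure, which gives tightness. The limit is stationary because the laws of $U$ and $U+v$ merge in total variation. Property (i) follows from the conditional Laplace functional $\bigl(1-\frac1N\int(1-e^{-g})\,\dd M_N\bigr)^N$.

The expected cost of the transports that start or end in a bounded set $A$ is at most $C|A|$. So no mass of $\xi_N$ escapes to infinity, and (ii) follows.

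Replacing $M_N$ by its averages over cubes of side $s$ changes $M_N(B(U,r))$, for $r\ge s$, by at most $Csr^{d-1}$ in the mean. Hence \eqref{flat} and Fatou's lemma give the $L^1$-convergence in (iii) for $M$, and (i) gives it for $\Pi$. The almost sure convergence follows from the ergodic theorem.
\end{proof}

Note that $M$ may have atoms, in which case $\Pi$ has multiple points. The next lemma says that $\Pi$ cannot be improved locally. Fix a continuous probability density $\vphi$ with support in $B_1$. Let $\Pi_0$ and $M_0$ be the marginals of $\vphi(x)\,\xi(\dd x,\dd y)$.

\begin{Lemma}\label{le_local}
Let $\Theta$ be a measure on $\bar B_2$ of mass $\|\Pi_0\|$ that is a measurable function of $\Pi$. Then
\[
\E[W(\Theta,M_0)]\ge\E\int\vphi(x)|x-y|^p\,\dd\xi.
\]
\end{Lemma}

\begin{proof}
Let $G=\int\vphi(x)|x-y|^p\,\dd\xi-W(\Theta,M_0)$. This quantity is unchanged if the cost is replaced by $|x-y|^p-|y|^p$. Hence
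\[
|G|\le C\int(1+|y|^{p-1})\,\dd M_0,
\]
and $G$ is continuous under weak convergence of $\vphi\xi$ and $\Theta$ together with convergence of these moments.

Write $\Theta=\|\Pi_0\|\,\theta(\Pi)$. The map $\theta$ takes values in a compact convex set, so it is a limit in probability of continuous maps into that set. By dominated convergence we may assume that $\theta$ is continuous.

For $z\in LI$, apply $\Theta$ to $\Pi_N$ seen from $z$. Call the result $\Theta_z$, and the corresponding gain $G_z$. For other $z$ put $\Theta_z=\vphi(\cdot-z)\Pi_N$. Then $\Pi_N^*=\int\Theta_z\,\dd z$ has mass $N$, and by convexity
\[
W(\Pi_N^*,M_N)\le W(\Pi_N,M_N)-\int_{LI}G_z\,\dd z.
\]
So \eqref{bayes} gives $\limsup\E[G_U]\le0$.

The $p$th moments are bounded in the mean, so $G_U\to G$ in law. The masses $\int\vphi(\cdot-U)\,\dd\Pi_N$ have mean at most $1$, and their limit has mean $1$. They are therefore uniformly integrable, and then so is $G_U$. Hence $\E[G]\le0$.
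\end{proof}

\subsection{The size of the atoms for $p=1$}

Let $p=1$. For a signed measure $\sigma$ put
\[
\|\sigma\|_*=\sup\Bigl\{\int g\,\dd\sigma:\ g\text{ is 1-Lipschitz},\ g(0)=0\Bigr\},
\]
so that $W(\mu,\nu)=\|\mu-\nu\|_*$. For a finite measure $\tau$ on $LI$, let $\cR(\tau)=\E\|\Pi^\tau-\tau\|_*$, where $\Pi^\tau$ is a Poisson process with intensity measure $\tau$. Concentrated mass contributes little to $\cR$, provided that there is enough mass around it.

\begin{Lemma}\label{le_remove}
Let $\sigma\le\tau$ be concentrated on $B(x,1)$ and have integer mass $K\ge1$. Let $1\le R\le L$, and suppose that $\tau(B(x,r))\ge br^d$ for all $r\in[R,L]$. Then
\[
\cR(\tau)-\cR(\tau-\sigma)\le C(b,d)\,K\bigl(K^{-1/d}+RK^{-1/2}+R^{1-d/2}\bigr).
\]
\end{Lemma}

\begin{proof}
Write $\Pi^\tau=\Pi^{\tau-\sigma}+\Pi^\sigma$ with independent summands. Put
\[
Y=\Pi^\tau-\tau,\qquad Z=\Pi^\sigma-\sigma,\qquad z=Z(\R^d),\qquad D_y=\|Y+\delta_y\|_*-\|Y\|_*.
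\]
Since $z$ is an integer, convexity gives $\|Y-z\delta_x\|_*\ge\|Y\|_*-zD_x$. By Lemma~\ref{le_basic}(i) and $\E|z|\le\sqrt K$, we have $\E\|Z-z\delta_x\|_*\le CK^{1-1/d}$. Hence
\[
\cR(\tau)-\cR(\tau-\sigma)\le CK^{1-1/d}+\E[zD_x].
\]

Consider the symmetric kernel
\[
k(y,y')=\E\bigl[\|Y+\delta_y+\delta_{y'}\|_*-\|Y+\delta_y\|_*-\|Y+\delta_{y'}\|_*+\|Y\|_*\bigr],
\]
extended bilinearly to measures. Let $\eta\le\tau$, and realize $\Pi^\eta$ as a part of $\Pi^\tau$. The Mecke formula gives
\[
k(\delta_y,\eta)=\E\bigl[(\|\Pi^\eta\|-\|\eta\|)D_y\bigr].
\]
The function $y\mapsto D_y$ is 1-Lipschitz and vanishes at $0$. So $y\mapsto k(\delta_y,\eta/\|\eta\|)$ is Lipschitz with constant $\|\eta\|^{-1/2}$ and vanishes at $0$.

Choose $n$ with $2^nR\le L<2^{n+1}R$. Put $u_{-2}=\delta_x$, $u_{-1}=\sigma/K$ and $u_{n+1}=\delta_0$. For $0\le i\le n$, let $u_i$ be the normalized restriction of $\tau$ to $B(x,2^iR)$. By the symmetry of $k$, the following sum telescopes:
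\[
\frac{\E[zD_x]}K=k(u_{-2},u_{-1})=\sum_{i=-1}^nk(u_{i-1}-u_{i+1},u_i)\le RK^{-1/2}+C\sum_{i\ge0}(2^iR)^{1-d/2}.
\]
The series converges because $d\ge3$.
\end{proof}

\begin{Lemma}\label{le_atoms}
Let $p=1$. There are constants $A$ and $R_0$ such that almost surely, for all $x\in\R^d$ and $R\ge R_0$,
\[
M(B(x,r))\ge\tfrac14|B_r|\ \text{ for all }r\ge R\qquad\Longrightarrow\qquad M(B(x,1))\le AR^2.
\]
\end{Lemma}

\begin{proof}
Replacing a sample of fixed size $n\le N$ by a Poisson sample changes the mean cost by $O(L\sqrt N)=o(N)$. So \eqref{bayes} gives $\E[\cR(M_N)]=\kappa N+o(N)$. Likewise, for every $\tau$ of integer mass $n\in[N/2,N]$,
\begin{equation}\label{less}
\cR(\tau)\le\kappa N(n/N)^{1-1/d}+o(N)\le\kappa N-\tfrac23\kappa(N-n)+o(N).
\end{equation}

Fix a small $b=b(d)>0$. Choose $A_0$ and $R_0$ so that, for $R\ge R_0$ and $K=\lceil A_0R^2\rceil$, the bound in Lemma~\ref{le_remove} is at most $\kappa K/3$. Fix an integer $R\ge R_0$. Let $\cG$ be a maximal $2$-separated set of points $x$ such that
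\[
M_N(B(x,1))\ge2K\qquad\text{and}\qquad M_N(B(x,r))\ge2br^d\quad\text{for all }r\in[R,L].
\]
Remove mass $K$ proportionally from each of the disjoint balls $B(x,1)$, $x\in\cG$, one ball at a time. The remaining measure always dominates $M_N/2$, so Lemma~\ref{le_remove} applies at every step. Together with \eqref{less}, this gives
\[
\cR(M_N)-\tfrac13\kappa K\,\#\cG\le\kappa N-\tfrac23\kappa K\,\#\cG+o(N).
\]
Hence $\E[\#\cG]=o(N)$, and the probability that $\cG$ meets $B(U,3)$ tends to zero.

Suppose now that, with positive probability, some $x\in B_1$ satisfies the hypothesis of the lemma and $M(B(x,1))>2K$. Realize the convergence in Lemma~\ref{le_limit} almost surely. On this event and for large $N$, the point $U+x$ satisfies the conditions defining $\cG$ for all radii up to any fixed $R_1$, since $b$ is small. By \eqref{novoid} it also satisfies them for the radii in $[R_1,L]$, outside an event whose probability is small when $R_1$ is large. Then $\cG$ meets $B(U,3)$, a contradiction. The lemma follows by stationarity.
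\end{proof}

\section{Proof of the strict inequality}\label{sec_strict}

For an atom $x$ of $\Pi$ we write $\xi_x=\xi(\{x\}\times\cdot)$.

\subsection{Proof of the strict inequality for $p>1$}

Let $e$ be a coordinate vector and apply Lemma~\ref{le_local} to $\Theta=\Pi_0*\frac12(\delta_{\eps e}+\delta_{-\eps e})$. Put $h(y)=p|y-x|^{p-2}\langle y-x,e\rangle$, and divide $\xi_x$ into two halves at a median of $h$. Serve the upper half from $x+\eps e$ and the lower half from $x-\eps e$. The derivative of the cost at $\eps=0$ is
\[
-\sum_x\vphi(x)\int|h-\operatorname{med}h|\,\dd\xi_x.
\]
By Lemma~\ref{le_local} and dominated convergence, this vanishes almost surely for each $e$. The map $z\mapsto|z|^{p-2}z$ is injective. So, by stationarity, every $\xi_x$ is concentrated at a single point.

It follows that $M$ is purely atomic, and that each of its atoms is the image of an atom of $\Pi$. The mass transport principle gives
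\[
\E\,\#\{\text{atoms of $M$ in }I\}\le\E\,\#\{\text{atoms of $\Pi$ in }I\}=\E\sum_{y\in I}\bigl(1-e^{-M(\{y\})}\bigr)\le1.
\]
Since $M\ne0$, the third expression is strictly smaller than the first. This contradiction proves Theorem~\ref{thm_mm} for $p>1$.\qed

\subsection{Proof of the strict inequality for $p=1$}

Call an atom $x$ of $\Pi$ a \emph{source} if $\Pi(\{x\})\ge M(\{x\})+1$. At a source, the restriction of $\xi_x$ to $\R^d\setminus\{x\}$ has mass at least one. Normalize this restriction, let $\pi_x$ be the law of the direction $(y-x)/|y-x|$ under it, and put
\[
s(x)=\iint|u-u'|\,\pi_x(\dd u)\,\pi_x(\dd u').
\]

Let $\cS$ be a set of atoms chosen as a measurable function of $\Pi$. At each $x\in\cS$, move mass $\vphi(x)/2$ of $\Pi_0$ to each of the points $x\pm\eps e$. This increases the cost by at most $\eps\vphi(x)$. At a source we may instead divide the normalized restriction at a median, as above. The derivative of the cost is then $-\vphi(x)\int|\langle u,e\rangle-\operatorname{med}|\,\dd\pi_x$. Summing over the coordinate vectors, Lemma~\ref{le_local} yields
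\begin{equation}\label{first}
\E\sum_{x\in\cS\text{ a source}}\vphi(x)s(x)\le2d\;\E\sum_{x\in\cS\text{ not a source}}\vphi(x).
\end{equation}

We shall find a set $\cS$ that violates \eqref{first}. This requires two lemmas. A line is called \emph{charged} if it has positive $M$-measure.

\begin{Lemma}\label{le_lines}
Let $(M,\Pi,\xi)$ be any stationary triple with the properties in Lemma~\ref{le_limit}. Let $\cF$ be a nonempty countable family of charged lines with $M$-null pairwise intersections, determined by $M$ in a shift covariant way. Then, with positive probability, $\xi$ moves mass into or out of some line of $\cF$.
\end{Lemma}

\begin{proof}
Suppose not. Then $\Pi(\ell)=M(\ell)$ almost surely for $\ell\in\cF$, and this forces $M(\ell)=\infty$. For $u\in\ell$ put
\[
\psi(u)=\E\bigl[\xi\{(x,y)\in\ell^2:u\in[x,y]\}\bigm|M\bigr].
\]
Since the mean cost is finite, $\psi$ is locally integrable along $\ell$. Moreover,
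\[
\psi(u)+\psi(v)\ge\E\bigl[|\Pi([u,v])-M([u,v])|\bigm|M\bigr],
\]
and the right hand side tends to infinity with $M([u,v])$. So the convex hulls of the sets $\{\psi\le n\}$ have finite $M$-measure. They increase to $\ell$.

Take the first hull of positive measure, and send all of $M|_\ell$ to it, in proportion to $M$. Doing this for every line defines a stationary transport. The cube $I$ sends expected mass at most $1$, but receives infinite mass with positive probability. This contradicts the mass transport principle.
\end{proof}

For a 1-Lipschitz function $g$, put
\[
\gap(g)=\int\bigl(|x-y|-g(x)+g(y)\bigr)\,\dd\xi.
\]
The integrand is nonnegative.

\begin{Lemma}\label{le_rays}
Almost surely there is $c>0$ such that the following holds for all large $t$. If $g$ is 1-Lipschitz and $g(x_0)-g(y_0)=|x_0-y_0|$ for some $x_0\in B_1$ and $y_0\notin B_t$, then $\gap(g)\ge ct^d$.
\end{Lemma}

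\begin{proof}
The ergodic components of $(M,\Pi,\xi)$ inherit the properties in Lemma~\ref{le_limit}. Only (i) needs an argument. If $F$ is a bounded function of the restriction of $(M,\Pi)$ to a ball, then distant translates of $F-\E[F\mid M]$ are uncorrelated. So the spatial average of this difference vanishes, and it has mean zero in almost every component. We may therefore assume ergodicity.

For a unit vector $e$ and $r>\sqrt d$, put
\[
\Phi_e(z)=\mathbf 1_{\{\Pi(z+I)\le r\}}\int_{(z+I)\times B(z,r)}\bigl(|y-x|-\langle e,y-x\rangle\bigr)\,\dd\xi.
\]
If $\E[\Phi_e(0)]=0$ for all $r$, then all displacements are parallel to $e$. This contradicts Lemma~\ref{le_lines}, applied to the charged lines of direction $e$. By compactness of the sphere, we can fix $r$ with $c_0:=\min_e\E[\Phi_e(0)]>0$.

Now let $e$ be the direction of $y_0-x_0$, and put $w(z)=g(z)+\langle e,z\rangle$. For small $\theta>0$, let $D$ and $D'$ be the balls around $x_0+te/2$ with radii $\theta t$ and $2\theta t$. The inequalities
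\[
g(x_0)-|z-x_0|\le g(z)\le g(y_0)+|z-y_0|
\]
show that $w$ oscillates by at most $C\theta^2t$ on $D'$. Since $|\nabla g|\le1$, we have $|\nabla w|^2\le2\,\partial_ew$, and hence $\int_{D'}|\nabla w|^2\le C\theta|D|$.

Let $\omega(z)$ be the oscillation of $w$ on $B(z,r)$. Morrey's inequality and $|\nabla w|\le2$ give $\omega(z)^{2d}\le C_r\int_{B(z,r)}|\nabla w|^2$. So $\int_D\omega\le C_r\theta^{1/(2d)}|D|$ for large $t$.

For fixed $\theta$, the ergodic theorem gives $\int_D\Phi_e\ge c_0|D|/2$ for large $t$. This holds uniformly in $e$ and $x_0$, because $\Phi_e$ is bounded and Lipschitz in $e$. Therefore
\[
\gap(g)\ge\int_D\bigl(\Phi_e(z)-r\,\omega(z)\bigr)\,\dd z\ge\bigl(c_0/2-rC_r\theta^{1/(2d)}\bigr)|D|.
\]
It remains to take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mm} for $p=1$]
Suppose first that $M$ almost surely has no atoms. Then every point of $\Pi$ is a source, and \eqref{first} shows that each $\xi_x$ is concentrated on a line through $x$. This line is charged. There are only countably many charged lines, and their intersections carry no mass of $M$ or $\Pi$. So $\xi$ moves no mass into or out of any charged line, contrary to Lemma~\ref{le_lines}.

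Suppose now that $M$ has atoms with positive probability. Let $R$ be large, and put $v=|B_R|$ and $t=R^{7/5}$. Constants may depend on the law of the triple, but not on $R$. We choose
\[
\cS=\bigl\{x:\ \Pi(\{x\})\ge v/2\ \text{ and }\ \Pi(B(x,r))\ge|B_r|/2\text{ for all }r\ge R\bigr\}.
\]

\emph{Step 1: the right hand side of \eqref{first}.} If $x\in\cS$ is not a source, then $M(\{x\})>v/2-1$. For each atom of $M$ of this size, Lemma~\ref{le_atoms} provides a radius $r\ge cR^{d/2}\ge R$, determined by $M$, with $M(B(x,r))<|B_r|/4$. Given $M$, the probability that $\Pi(B(x,r))\ge|B_r|/2$ is at most $e^{-cr^d}$. The ball $B_1$ contains at most $M(B_1)$ such atoms. So the right hand side of \eqref{first} is at most $C\exp(-cR^{d^2/2})$.

\emph{Step 2: thin cones carry little mass.} By a \emph{thin cone} we mean a set
\[
B_t\cap\{x+\lambda u':\ \lambda\ge0,\ |u'|=1,\ |u'-u|\le t^{-2}\},\qquad x\in B_1,\ |u|=1.
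\]
Two of its points at distance at least one span a line that meets $B_{C_1}$, for an absolute constant $C_1$. Let $P(z)$ be the $M\otimes M$-measure of the pairs in $B(z,t)$ which are at distance at least one and span a line that meets $B(z,C_1)$. Then
\[
\int_{B_t}P(z)\,\dd z\le Ct\,M(B_{2t})^2.
\]
By stationarity and Markov's inequality, $P(0)\le t^{d+1}\log t$ with probability tending to one. By Lemmas~\ref{le_limit}(iii) and~\ref{le_atoms}, also $M(B(y,1))\le Ct^2$ for all $y\in B_t$, with probability tending to one. The mass $q$ of a thin cone then satisfies $q(q-Ct^2)\le t^{d+1}\log t$. Hence
\[
q\le CR^{7(d+1)/10}\sqrt{\log R}\le v/8,
\]
because $d\ge3$.

\emph{Step 3: resampling.} In the finite system, redraw the points of $\Pi_N$ in $B(U,R)$ independently from $M_N$ conditioned on that ball. This does not change the law of the system. Let $\Pi_N'$ be the new sample, $\xi_N'$ its optimal transport, and $g_N$ an optimal 1-Lipschitz potential for it, with $g_N(U)=0$. Then
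\[
W(\Pi_N,M_N)-\int g_N\,\dd(\Pi_N-M_N)\le2W(\Pi_N,\Pi_N')\le4R\,\Pi_N(B(U,R)).
\]
Pass to a joint limit along a further subsequence, noting that $M(\partial B_R)=0$ almost surely. We obtain a triple $(M,\Pi',\xi')$ with the law of $(M,\Pi,\xi)$. Given $(M,\Pi,\xi)$, the process $\Pi'$ arises by redrawing the points in $B_R$. We also obtain a 1-Lipschitz function $g$ with
\begin{equation}\label{resample}
g(x)-g(y)=|x-y|\ \text{ on the support of }\xi',\qquad\gap(g)\le4R\,\Pi(B_R).
\end{equation}

\emph{Step 4: the left hand side of \eqref{first}.} With probability at least $c$, the triple $(M,\Pi,\xi)$ has all of the following properties.
\begin{itemize}
\item The measure $M$ has an atom $x_0$ with $M(\{x_0\})\ge c$ and $\vphi(x_0)\ge c$.
\item Both $M(B_R)$ and $\Pi(B_R)$ lie in $[v/2,2v]$, and $\Pi(B(x_0,r))\ge|B_r|/2$ for all $r\ge R$.
\item Every thin cone has $M$-measure at most $v/8$.
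\item Every function as in Lemma~\ref{le_rays} has gap larger than $8Rv$. Here we use $7d/5>d+1$.
\end{itemize}
On this event, all points in $B_R$ are redrawn at $x_0$ with conditional probability at least $(c/2v)^{2v}$. In that case $x_0$ belongs to the set $\cS$ formed from $\Pi'$. It is a source, since it lies in a thin cone and so $M(\{x_0\})\le v/8$.

By \eqref{resample} and the last property, $\xi'_{x_0}$ is concentrated on $B_t$. At least $3v/8$ of its mass leaves $x_0$, and at most $v/8$ lands in any one thin cone. Hence $s(x_0)\ge\frac23t^{-2}$ for the triple $(M,\Pi',\xi')$. So the left hand side of \eqref{first} is at least $\exp(-CR^d\log R)$.

Since $d^2/2>d$, Steps 1 and 4 contradict \eqref{first} for large $R$.
\end{proof}

\section{Proof of the optimality in dimensions one and two}\label{sec_low}

Let $p=1$. Put $r_N=N^{-1/2}$ if $d=1$, and $r_N=(\log N/N)^{1/2}$ if $d=2$. Then
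\begin{equation}\label{akt}
V^\rand_{N,1}(\cU)\ge cr_N,
\end{equation}
by the central limit theorem and by \cite{AKT84}, respectively. We need the following version of the Fourier estimate of Bobkov and Ledoux \cite{BL21}.

\begin{Lemma}\label{le_fourier}
For independent centred random signed measures $\sigma_1,\dots,\sigma_n$ on $\bar I$,
\[
\E\Bigl\|\sum_i\sigma_i\Bigr\|_*\le C\bigl(\sqrt N\,r_N+\sqrt{n/N}\bigr)\Bigl(\sum_i\E\|\sigma_i\|^2\Bigr)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Extend a test function $g$ by reflection to $(\R/2\Z)^d$. Its Fourier coefficients satisfy $\sum_k(1+|k|^2)|\hat g(k)|^2\le C$. Convolution with a Gaussian of variance $1/N$ changes $g$ by at most $CN^{-1/2}$, which accounts for the term $\sqrt{n/N}$. For the smoothed function, use the Cauchy--Schwarz inequality, independence, and
\[
\sum_ke^{-c|k|^2/N}(1+|k|^2)^{-1}\le CNr_N^2.\qedhere
\]
\end{proof}

Divide $I$ into $n\sim N/\sqrt{\log N}$ congruent cubes $F_i$ with centres $x_i$. Their diameter is $o(r_N)$. We identify a probability vector $w$ with the measure $\sum_iw_i\delta_{x_i}$. With independent standard normal variables $\zeta_i$, put
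\[
G_w=\sum_i\sqrt{w_i}\,\zeta_i\,(\delta_{x_i}-w),\qquad\Gamma(w)=N^{-1/2}\,\E\|G_w\|_*.
\]
Lemma~\ref{le_fourier} gives
\begin{equation}\label{cont}
\Gamma(w)\le Cr_N,\qquad|\Gamma(w)-\Gamma(w')|\le Cr_N\|w-w'\|^{1/2}.
\end{equation}

Let $A\in[N,2N]$. Let $Z_i$ be independent Poisson or gamma variables with mean and variance $Aw_i$, and put
\[
\Sigma=\sum_i(Z_i-Aw_i)(\delta_{x_i}-w).
\]
By the central limit theorem in the quadratic Wasserstein metric, we can couple $Z_i-Aw_i$ with $\sqrt{Aw_i}\,\zeta_i$ so that the mean square error is at most $\eta Aw_i+C_\eta$ for every $\eta>0$. These errors add up to $o(N)$. So Lemma~\ref{le_fourier} yields, uniformly in $w$,
\begin{equation}\label{gauss}
\E\|\Sigma-\sqrt A\,G_w\|_*=o(Nr_N).
\end{equation}

In the Poisson case with $A=N$, the measure $\Sigma$ is a sum of $N'$ independent terms $\delta_X-w$, where $X$ has law $w$ and $N'$ is Poisson with mean $N$. By Lemma~\ref{le_fourier}, replacing $N'$ by $N$ causes an error of $O(N^{3/4}r_N)$. Hence, uniformly in $\mu$,
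\begin{equation}\label{empgauss}
V^\rand_{N,1}(\mu)=\Gamma(w)+o(r_N),\qquad\text{where }w_i=\mu(F_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_low}]
We use the classical Dirichlet prior for multinomial probabilities. Given $\mu$, put $w_i=\mu(F_i)$ and $b=(\log N)^{-1/4}$. Let $w^*$ be Dirichlet distributed with parameter $bNw$, and put $\mu^*=\sum_iw_i^*\,\cU_{F_i}$. If $\hat w$ is the vector of cell frequencies in a sample from $\mu^*$, then
\begin{equation}\label{close}
\E\|w^*-w\|+\E\|\hat w-w^*\|\le\sqrt{n/(bN)}+\sqrt{n/N}\to0.
\end{equation}

Given the sample, $w^*$ is Dirichlet distributed with parameter $Au$, where $A=(1+b)N$ and $u=(bw+\hat w)/(1+b)$. So we can write $w_i^*=Z_i/Z$, where the $Z_i$ are independent gamma variables and $Z=\sum_iZ_i$ is independent of $w^*$. The measure $\Sigma$ formed with $u$ equals $Z(w^*-u)$, and
\[
\E\|A(w^*-u)-\Sigma\|_*\le A^{-1/2}\,\E\|\Sigma\|_*=o(Nr_N).
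\]
By \eqref{gauss}, $w^*-u$ is thus within $o(r_N)$, in conditional mean, of $A^{-1/2}G_u$. By symmetry, $\E\|G_u-\sigma\|_*\ge\E\|G_u\|_*$ for every fixed $\sigma$. So the posterior error of any estimator is at least $\Gamma(u)-o(r_N)$. Using \eqref{cont}, \eqref{empgauss} and \eqref{close}, we obtain
\begin{equation}\label{lower}
\E[V_{N,1}(T,\mu^*)]\ge V^\rand_{N,1}(\mu)-o(r_N),\qquad\E[V^\rand_{N,1}(\mu^*)]=V^\rand_{N,1}(\mu)+o(r_N),
\end{equation}
uniformly in $\mu$ and $T$. Together with \eqref{akt}, this proves (i).

For (ii), it suffices to show that each of the closed sets
\[
\bigl\{\mu:\ V_{N,1}(T_N,\mu)\le(1-1/k)\,V^\rand_{N,1}(\mu)\text{ for all }N\ge k\bigr\}
\]
has empty interior. If not, one of them contains a ball around an absolutely continuous $\mu$ with $\mu\ge\eps\,\cU$ for some $\eps>0$. The covariance of $G_w$ dominates $\eps$ times the one belonging to $\cU$. So \eqref{akt} and \eqref{empgauss} give $V^\rand_{N,1}(\mu)\ge c\sqrt\eps\,r_N$ for large $N$.

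In the gamma representation of the prior, $\|w^*-w\|\le\frac2{bN}\sum_i|Z_i-bNw_i|$. This bound has mean $o(1)$ and variance at most $4/(bN)$. Also $\sum_iw_i\,\cU_{F_i}\to\mu$ in total variation. Hence $\mu^*$ lies outside the ball with probability $O(1/(bN))=o(r_N)$. Now \eqref{lower} gives $V^\rand_{N,1}(\mu)/k=o(r_N)$, a contradiction.
\end{proof}

\section{Construction of the optimal quantizer}\label{sec_alg}

We smooth the sample on a scale selected by counting collisions, as in the uniformity test of Goldreich and Ron \cite{GR00}.

Let $p<d/2$ and $l_N=\lfloor\frac1d\log_2N\rfloor$. For $1\le j\le l_N/10$ put $l=l_N-j$ and $s=2^{2dj}$. Call $F\in\cP_l$ \emph{light} if $n_F\le s$, and \emph{heavy} otherwise. Let $S_{N,j}$ be equal to $\hat\mu_N(F)\cU_F$ on the light cubes and to $\hat\mu_N$ on the heavy ones. With $E$ running through the $s$ cubes of $\cP_{l+2j}$ contained in $F$, put
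\[
\chi_F=s\sum_E\bigl(\mu_F(E)-\tfrac1s\bigr)^2,\qquad
H_j=\frac1N\sum_{F:\,2\le n_F\le s}n_F\Bigl(s\,\frac{\sum_En_E(n_E-1)}{n_F(n_F-1)}-1\Bigr).
\]
We \emph{accept} $j$ if $H_j\le2^{-4pj}$.

\begin{Lemma}\label{le_test}
Let $\gamma=\min(p,d/2-p)$.
\begin{itemize}
\item[(i)] For all $\mu$, $N$ and $j$, one has $N^{p/d}\,\E[W(\mu,S_{N,j});\,j\text{ is accepted}]\le C2^{-\gamma j}$.
\item[(ii)] For fixed $\mu$ and $j$, the probability that $j$ is not accepted is $O(1/N)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Given the counts $(n_F)$, the statistic $H_j$ has mean $\bar H_j=\frac1N\sum_{2\le n_F\le s}n_F\chi_F$. Its conditional variance is at most $s^3/N\le2^{-8pj}$. Hence
\begin{equation}\label{sound}
\E[\bar H_j^{1/2};\,j\text{ is accepted}]\le2\cdot2^{-2pj}.
\end{equation}

(i) Let $\nu=\sum_F\hat\mu_N(F)\mu_F$. Lemma~\ref{le_basic}(ii) gives $N^{p/d}\,\E[W(\mu,\nu)]\le C2^{-(d/2-p)j}$. We bound $N^{p/d}W(\nu,S_{N,j})$ cube by cube.

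By Lemma~\ref{le_basic}(i), the heavy cubes contribute at most $C2^{pj}s^{-p/d}=C2^{-pj}$ in the mean. The cubes with $n_F=1$ have total mass at most $2^{-dj}$, and contribute at most $C2^{(p-d)j}$. For the other cubes, $W(\mu_F,\cU_F)\le C2^{-pl}(\chi_F^{1/2}+2^{-2pj})$. Their contribution is therefore at most $C(2^{pj}\bar H_j^{1/2}+2^{-pj})$, and \eqref{sound} applies.

(ii) Let $\mu_{\mathrm s}$ be the singular part of $\mu$, and let $\bar f_F$ be the average of $f$ over $F$. Since $\chi_F\le s\|\mu_F-\cU_F\|$ and $s/N\le2^{dj}|F|$,
\[
\E[H_j]\le\sum_F\min\bigl(\mu(F),s/N\bigr)\chi_F
\le s\sum_F\Bigl(\int_F|f-\bar f_F|\,\dd x+2\min\bigl(\mu_{\mathrm s}(F),2^{dj}|F|\bigr)\Bigr).
\]
This tends to zero by the martingale convergence theorem. Changing one sample point changes $H_j$ by $O(1/N)$. So the variance of $H_j$ is $O(1/N)$ by the Efron--Stein inequality, and Chebyshev's inequality applies.
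\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_alg}]
(i) Let $J$ be the largest accepted index with $J\ge j_0$, and put $S_N=S_{N,J}$. If there is no such index, put $S_N=T_N$. By Lemma~\ref{le_test}(i),
\[
N^{p/d}\,V_{N,p}(S_N,\mu)^p\le N^{p/d}\,V_{N,p}(T_N,\mu)^p+C2^{-\gamma j_0}.
\]
This gives the first assertion if $j_0$ is large. For fixed $\mu$ and $j\ge j_0$, the left hand side is also at most
\[
C2^{-\gamma j}+CN^{p/d}\,\IP(j\text{ is not accepted}).
\]
Letting $N\to\infty$ and then $j\to\infty$ gives the second assertion.

(ii) There are measures $\cU^{(K)}$ with at most $K$ atoms, computable in $O(K)$ operations, such that $K^{p/d}W(\cU,\cU^{(K)})\to c_{p,d}^p$. To obtain them, let $r=r(K)$ tend to infinity slowly enough. An exhaustive search on a grid of mesh $1/r$ finds an $r$-point quantizer of $\cU$ whose error is within $O(1/r)$ of the optimum. Then tile $I$ with $\lfloor(K/r)^{1/d}\rfloor^d$ rescaled copies of it.

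Take $T_N=\hat\mu_N$ and $j_0=1$ in (i). If no index is accepted, put $Q_N=\hat\mu_N$. Otherwise let $l=l_N-J$, $m=N2^{-dl}$ and $\theta=d/(d+p)$. As in the proof of Zador's theorem, allot to each $F\in\cP_l$
\[
K_F=\Bigl\lfloor\sqrt m+(1-m^{-1/2})N\,n_F^\theta\Big/\sum_{F'}n_{F'}^\theta\Bigr\rfloor
\]
points. These numbers add up to at most $N$. In a light cube, replace $\cU_F$ by a rescaled copy of $\cU^{(K_F)}$. In a heavy cube, round the sample to a regular grid of $\lfloor K_F^{1/d}\rfloor^d$ points. This defines $Q_N$. Each $H_j$ is found in $O(N)$ operations by radix sorting, so the total cost is $O(N\log N)$.

Let $\hat f_l$ be the histogram of the sample at level $l$. It exceeds $2^{d(J-1)}$ on the heavy cubes, so these contribute at most $2^{-d(J-1)(1-\theta)}$ to $\int\hat f_l^\theta$. Summing the errors over the cubes gives
\[
N^{p/d}\,W(S_N,Q_N)\le c_{p,d}^p\Bigl(\int\hat f_l^\theta\,\dd x\Bigr)^{1+p/d}+\eta_J,
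\]
where $(\eta_j)$ is a deterministic null sequence. By Lemma~\ref{le_test}(ii), $J\to\infty$ in probability.

For fixed $l_0$ and large $N$, concavity gives $\int\hat f_l^\theta\le\int\hat f_{l_0}^\theta\le1$. The middle integral tends to $\int f_{l_0}^\theta$ as $N\to\infty$. This in turn tends to $\int f^\theta$ as $l_0\to\infty$, because $f_{l_0}\to f$ almost everywhere and $\theta<1$. Together with (i) and the triangle inequality, this bounds $\limsup N^{1/d}\,V_{N,p}(Q_N,\mu)$ by the right hand side of \eqref{zador}. The matching lower bound is \eqref{zador} itself.
\end{proof}

\begin{thebibliography}{AGGT26}

\bibitem[AGGT26]{AGGT26}
V.~Armegioiu, M.~Goldman, F.~Grotto, and D.~Trevisan.
Exact asymptotics for the 2D Euclidean random matching problem.
arXiv:2609.08717, 2026.

\bibitem[AKT84]{AKT84}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
On optimal matchings.
{\em Combinatorica}, 4:259--264, 1984.

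\bibitem[AS04]{AS04}
D.~Aldous and J.~M. Steele.
The objective method: probabilistic combinatorial optimization and local weak convergence.
In {\em Probability on Discrete Structures}. Springer, 2004.

\bibitem[BB13]{BB13}
F.~Barthe and C.~Bordenave.
Combinatorial optimization over two random point sets.
In {\em S\'eminaire de Probabilit\'es XLV}. Springer, 2013.

\bibitem[BL21]{BL21}
S.~G. Bobkov and M.~Ledoux.
A simple Fourier analytic proof of the AKT optimal matching theorem.
{\em Ann. Appl. Probab.}, 31, 2021.

\bibitem[BLZ97]{BLZ97}
L.~D. Brown, M.~G. Low, and L.~H. Zhao.
Superefficiency in nonparametric function estimation.
{\em Ann. Statist.}, 25, 1997.

\bibitem[Boe25]{Boe25}
M.~T. Boedihardjo.
Optimality of empirical measures as quantizers.
arXiv:2508.02615, 2025.

\bibitem[CNR24]{CNR24}
S.~Chewi, J.~Niles-Weed, and P.~Rigollet.
Statistical optimal transport.
arXiv:2407.18163, 2024.

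\bibitem[CR12]{CR12}
G.~D. Canas and L.~Rosasco.
Learning probability measures with respect to optimal transport metrics.
arXiv:1209.1077, 2012.

\bibitem[DKW56]{DKW56}
A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz.
Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator.
{\em Ann. Math. Statist.}, 27:642--669, 1956.

\bibitem[DSS13]{DSS13}
S.~Dereich, M.~Scheutzow, and R.~Schottstedt.
Constructive quantization: approximation by empirical measures.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49, 2013. Numbering as in arXiv:1108.5346.

\bibitem[Fan53]{Fan53}
K.~Fan.
Minimax theorems.
{\em Proc. Nat. Acad. Sci. USA}, 39:42--47, 1953.

\bibitem[FG15]{FG15}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
{\em Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem[GL00]{GL00}
S.~Graf and H.~Luschgy.
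{\em Foundations of Quantization for Probability Distributions}.
Lecture Notes in Mathematics 1730. Springer, 2000.

\bibitem[GR00]{GR00}
O.~Goldreich and D.~Ron.
On testing expansion in bounded-degree graphs.
Electronic Colloquium on Computational Complexity, TR00-020, 2000.

\bibitem[GT21]{GT21}
M.~Goldman and D.~Trevisan.
Convergence of asymptotic costs for random Euclidean matching problems.
{\em Probab. Math. Phys.}, 2:341--362, 2021.

\bibitem[HS13]{HS13}
M.~Huesmann and K.-T. Sturm.
Optimal transport from Lebesgue to Poisson.
{\em Ann. Probab.}, 41, 2013.

\bibitem[HW26]{HW26}
M.~Huesmann and A.~Wachtel.
Asymptotic transportation cost of the optimal matching subject to different boundary conditions.
arXiv:2611.17066, 2026.

\bibitem[KW59]{KW59}
J.~Kiefer and J.~Wolfowitz.
Asymptotic minimax character of the sample distribution function for vector chance variables.
{\em Ann. Math. Statist.}, 30, 1959.

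\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
{\em Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[NB22]{NB22}
J.~Niles-Weed and Q.~Berthet.
Minimax estimation of smooth densities in Wasserstein distance.
{\em Ann. Statist.}, 50, 2022.

\bibitem[SP18]{SP18}
S.~Singh and B.~P\'oczos.
Minimax distribution estimation in Wasserstein distance.
arXiv:1802.08855, 2018.

\bibitem[Ste56]{Ste56}
C.~Stein.
Inadmissibility of the usual estimator for the mean of a multivariate normal distribution.
In {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 197--206, 1956.

\end{thebibliography}

\end{document}
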